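\documentclass{amsart}
\usepackage{amssymb,latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Factors of Banach function spaces without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Schep proved that $E\cdot M(E,F)=F$ and $M(M(E,F),F)=E$ isometrically when $E$
is a $p$-convex Banach function space with the Fatou property and $F$ is
$p$-concave, both with constant one. We give a short proof from the
definitions. Its only tools are separation of convex sets in $\mathbb R^n$,
weak compactness in Hilbert space and the arithmetic-geometric mean inequality.
Lozanovskii's factorization theorem is not used, and is obtained as the case
$F=L_1$.
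\end{abstract}
\maketitle

\section*{Introduction.}
Throughout, $(X,\Sigma,\mu)$ is a $\sigma$-finite measure space and $L_0$ is
the space of a.e.\ finite measurable functions on it, modulo null functions. By
a {\it Banach function space} we mean a Banach space $E\subset L_0$ in which
$|f|\le |g|$ and $g\in E$ force $f\in E$ and $\|f\|_E\le\|g\|_E$. As in
\cite{Schep2010}, all spaces are saturated, which means that they contain a
strictly positive function (see \cite{Lorist24} or \cite{Zaanen67}). We write
$B_E$ for the closed unit ball, $B_E^+$ for its positive part, and $A\cdot B$
for the set of products $gh$ with $g\in A$, $h\in B$. The multipliers from $E$
to $F$ form the Banach function space (possibly not saturated)
\[
M(E,F)=\{h\in L_0: h\cdot E\subset F\},\qquad
\|h\|_{M(E,F)}=\sup_{u\in B_E}\|hu\|_F ,
\]
see \cite{Maligranda89}. In particular $M(E,L_1)$ is the associate space $E'$.
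Following Schep, $E\cdot G$ is called a {\it product Banach function space} if
\[
\rho_{E\cdot G}(f)=\inf\{\|g\|_E\|h\|_G: f=gh,\ g\in E,\ h\in G\}
\]
is a complete norm on it.

The subject of this note is a main result of Schep's paper
\cite[Theorem 3.8]{Schep2010}: if $1<p<\infty$, $E$ is $p$-convex and has the
Fatou property, and $F$ is $p$-concave, both constants being one, then
$E\cdot M(E,F)$ is a product Banach function space equal to $F$, and
$M(M(E,F),F)=E$. Its model is Lozanovskii's factorization $E\cdot E'=L_1$
(\cite{Lozanovskii69}, see also \cite{Gillespie81}). Related factorizations
involving $L_p$-spaces are due to Reisner \cite{Reisner81} and Nilsson
\cite{Nilsson85}, and the later theory is developed by Kolwicz, Le\'snik and
Maligranda \cite{Kolwicz14}. Schep's proof starts from Lozanovskii's
factorization and derives in turn a cancellation law, the duality of Calder\'on
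products and a duality theorem for product spaces. It also needs the Fatou
property of products, the duality between convexity and concavity, and the
identity $E''=E$.

None of these results is used here. To factor $f\in B_F^+$ is to find one
$g\in B_E^+$ with $\|fu/g\|_F\le 1$ for all $u\in B_E^+$, and this is a system
of convex inequalities in $g$. The two hypotheses say at once that a weighted
average of the $p$-th powers of finitely many of these inequalities is solved
by the corresponding $p$-mean of the functions $u$. Separation in $\mathbb R^n$
then solves every finite subsystem. The substitution $v=g/(1+g)$ keeps the
system convex and moves it into a bounded subset of a Hilbert space, where
compactness solves the whole system. The identity $M(M(E,F),F)=E$ follows by
iterating the factorization and taking $n$-th roots.

The ingredients have well-known ancestors. Separation followed by compactness
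is the scheme of Ky Fan's minimax lemma (\cite{Fan53}, see also
\cite{Diestel95}), familiar from Maurey's factorization theorem
\cite{Maurey74}. Our substitution replaces an appeal to the theorem of
Bukhvalov and Lozanovskii \cite{Bukhvalov77} on convex sets closed in measure
(see \cite[Section 9]{Rutsky12}), or to Koml\'os' theorem as in
\cite{Schep2009}. The iteration is a multiplicative version of R{\aa}dstr\"om's
proof of the cancellation law for convex sets \cite{Radstrom52}. What we
contribute is the observation that these devices can be applied directly to the
pair $E$, $F$.

Section 1 fixes conventions and recalls why $F$ has the Fatou property. In
section 2 we factor the unit ball of $F$. In section 3 we prove a cancellation
lemma and complete the proof of Schep's theorem, which we obtain for
$1\le p<\infty$ and with the infimum in $\rho$ attained. Section 4 records that
several of the tools of the original proof are now corollaries.

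\section{The Fatou property}
It is convenient to allow measurable functions $v:X\to[0,\infty]$ and to put
$\|v\|_E=\infty$ if $v\notin E$. We agree that $a/0=\infty$ for $a>0$ and that
$0/0=0$. A space $E$ has the {\it Fatou property} if $0\le v_n\uparrow v$ a.e.\
implies $\|v_n\|_E\uparrow\|v\|_E$. It makes no difference whether $v$ is
required to be finite here. Indeed, if $v=\infty$ on a set $A$ of positive
measure and $e\in E$ is strictly positive, then
$v_n\wedge ke\chi_A\uparrow ke\chi_A$ gives
$\sup_n\|v_n\|_E\ge k\|e\chi_A\|_E$ for every $k$. Applying the Fatou property
to $\inf_{k\ge n}v_k$ we get, for arbitrary $v_n\ge0$,
\begin{equation}\label{fatou}
\|\liminf v_n\|_E\le\liminf\|v_n\|_E .
\end{equation}

Let $1\le p<\infty$. We say that $E$ is {\it $p$-convex} and that $F$ is
{\it $p$-concave}, with constant one, if respectively
\[
\Bigl\|\Bigl(\sum_{i=1}^n|u_i|^p\Bigr)^{\frac1p}\Bigr\|_E^p
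\le\sum_{i=1}^n\|u_i\|_E^p
\qquad\text{and}\qquad
\sum_{i=1}^n\|f_i\|_F^p\le
\Bigl\|\Bigl(\sum_{i=1}^n|f_i|^p\Bigr)^{\frac1p}\Bigr\|_F^p
\]
for all finite families in $E$ and in $F$. The next fact is standard.

\begin{lemma}\label{concave}
If $F$ is $p$-concave with constant one, then $F$ has the Fatou property.
\end{lemma}
\begin{proof}
Let $0\le v_n\uparrow v$ with $\sup\|v_n\|_F<\infty$. For $m>n$ we have
$v_n^p+(v_m-v_n)^p\le v_m^p$, and therefore
$\|v_m-v_n\|_F^p\le\|v_m\|_F^p-\|v_n\|_F^p$. So $(v_n)$ converges in norm to
some $w\in F$. The positive cone is closed, so $v_n\le w$ for all $n$. Thus
$0\le w-v\le w-v_n$, which gives $v=w$ and $\|v_n\|_F\uparrow\|v\|_F$.
\end{proof}

\section{Factorization of the unit ball}
In this section $1\le p<\infty$, the space $E$ is $p$-convex and the space $F$
is $p$-concave, both with constant one. We begin with finitely many
inequalities.

\begin{proposition}\label{finite}
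Let $f\in B_F^+$ and let $0\le u_1,\dots,u_n\in E$ have norm less than one.
Then there is $g\in B_E^+$ such that $\|fu_i/g\|_F\le1$ for $i=1,\dots,n$.
\end{proposition}
\begin{proof}
For each $a\ge0$ the function $s\mapsto a/s$ is convex on $[0,\infty)$. Hence
$g\mapsto\|fu_i/g\|_F^p$ is convex on $B_E^+$, and the set
\[
D=\{t\in\mathbb R^n:\text{ some }g\in B_E^+\text{ has }
\|fu_i/g\|_F^p\le t_i\text{ for all }i\}
\]
is convex. We must show that $D$ meets $(-\infty,1]^n$. If it does not, then
separating these two convex sets gives $\lambda_i\ge0$ with $\sum\lambda_i=1$
and
\begin{equation}\label{separate}
\sum\lambda_it_i\ge1\qquad\text{for all }t\in D.
\end{equation}
(If $D$ is empty, any such $\lambda_i$ will do.) Since
$\sum\lambda_i\|u_i\|_E^p<1$, we can choose $\alpha_i>\lambda_i$ with
$\sum\alpha_i\|u_i\|_E^p\le1$. Put
\[
g=\Bigl(\sum\alpha_iu_i^p\Bigr)^{\frac1p},\qquad t_i=\|fu_i/g\|_F^p .
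\]
As $E$ is $p$-convex, $g\in B_E^+$. Pointwise we have
$\sum\alpha_i(fu_i/g)^p\le f^p$. So every $t_i$ is finite and, as $F$ is
$p$-concave,
\[
\sum\alpha_it_i\le\|f\|_F^p\le1 .
\]
On the other hand $t\in D$, so \eqref{separate} shows that $t\ne0$ and
$\sum\alpha_it_i>\sum\lambda_it_i\ge1$. This is a contradiction.
\end{proof}

To treat all $u$ at once we change the unknown from $g$ to $g/(1+g)$.

\begin{theorem}\label{ball}
If $E$ has the Fatou property, then $B_F=B_E\cdot B_{M(E,F)}$.
\end{theorem}
\begin{proof}
The inclusion $\supset$ is the definition of the multiplier norm. For the other
inclusion it suffices to factor $f\in B_F^+$. Let $\nu$ be a finite measure
with the same null sets as $\mu$. For $0\le u\in E$ with $\|u\|_E<1$ put
\[
K_u=\Bigl\{v\in L_2(\nu):\ 0\le v\le1,\quad
\Bigl\|\frac v{1-v}\Bigr\|_E\le1,\quad
\Bigl\|\frac{fu(1-v)}v\Bigr\|_F\le1\Bigr\}.
\]
The functions $s/(1-s)$ and $a(1-s)/s$, where $a\ge0$, are convex and
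continuous from $[0,1]$ to $[0,\infty]$. Their convexity makes $K_u$ convex.
Their continuity makes $K_u$ closed: a sequence converging in $L_2(\nu)$ has an
a.e.\ convergent subsequence, and \eqref{fatou} holds in $E$ by assumption and
in $F$ by Lemma \ref{concave}. Being also bounded, $K_u$ is weakly compact in
$L_2(\nu)$.

If $g$ is the function given by Proposition \ref{finite}, then $g/(1+g)$ lies
in $K_{u_1}\cap\dots\cap K_{u_n}$. By compactness some $v$ lies in every $K_u$.
Then $g=v/(1-v)$ belongs to $B_E^+$ and
\[
\|fu/g\|_F\le1\qquad\text{whenever } 0\le u\in E\text{ and }\|u\|_E<1.
\]
A strictly positive $u$ shows that $h=f/g$ is finite a.e., that is, $g>0$ a.e.\
on $\{f>0\}$. Hence $f=gh$, and the last display says that $h\in B_{M(E,F)}$.
\end{proof}

\section{Cancellation and Schep's theorem}
The following lemma allows us to cancel a unit ball from both sides of an
inclusion. No convexity or concavity assumption is needed for it.

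\begin{lemma}\label{cancel}
Let $E$ and $F$ be Banach function spaces, where $E$ has the Fatou property. If
$u\in L_0$ satisfies $u\cdot B_F\subset B_E\cdot B_F$, then $u\in B_E$.
\end{lemma}
\begin{proof}
Start with a strictly positive $f_0\in B_F$, and choose inductively
$g_n\in B_E^+$ and $f_n\in B_F^+$ with $|u|f_{n-1}=g_nf_n$. Then
$|u|^nf_0=g_1\cdots g_nf_n$. The series $w=f_0+\sum_{n\ge1}n^{-2}f_n$ converges
in $F$, so $0<w<\infty$ a.e.\ and $f_n\le n^2w$. By the arithmetic-geometric
mean inequality,
\[
|u|\Bigl(\frac{f_0}{n^2w}\Bigr)^{\frac1n}\le(g_1\cdots g_n)^{\frac1n}
\le\frac{g_1+\dots+g_n}n\in B_E .
\]
The left hand side tends to $|u|$ a.e., so $\|u\|_E\le1$ by \eqref{fatou}.
\end{proof}

We can now prove \cite[Theorem 3.8]{Schep2010}.

\begin{theorem}\label{main}
Let $1\le p<\infty$. Suppose that the Banach function space $E$ is $p$-convex
with constant one and has the Fatou property, and that the Banach function
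space $F$ is $p$-concave with constant one. Then:
\begin{itemize}
\item[(i)] $E\cdot M(E,F)$ is a product Banach function space, isometrically
equal to $F$. Moreover, each $f\in F$ can be written as $f=gh$ with
$\|f\|_F=\|g\|_E\|h\|_{M(E,F)}$.
\item[(ii)] $M(M(E,F),F)=E$ isometrically.
\end{itemize}
\end{theorem}
\begin{proof}
Write $M=M(E,F)$. For all $g\in E$ and $h\in M$ we have
\begin{equation}\label{holder}
\|gh\|_F\le\|g\|_E\|h\|_M .
\end{equation}
By Theorem \ref{ball} and homogeneity, each $f\in F$ has a factorization $f=gh$
for which equality holds in \eqref{holder}. Thus $E\cdot M=F$ and
$\rho_{E\cdot M}=\|\cdot\|_F$, which is a complete norm. This proves (i).
Factoring a strictly positive $f$ shows also that $M$ is saturated.

By \eqref{holder} we have $B_E\subset B_{M(M,F)}$. Conversely, let
$u\in B_{M(M,F)}$, so that $u\cdot B_M\subset B_F$. Then Theorem \ref{ball}
gives
\[
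u\cdot B_F=B_E\cdot(u\cdot B_M)\subset B_E\cdot B_F ,
\]
and $u\in B_E$ by Lemma \ref{cancel}. This proves (ii).
\end{proof}

\begin{remark}
That (i) implies (ii) is known, see \cite[Theorem 2.8]{Schep2010} and
\cite[Section 6]{Kolwicz14}. The argument in \cite{Schep2010} rests on
Lozanovskii's factorization, whose place is taken here by Lemma \ref{cancel}.
\end{remark}

\section{Applications}
Associate spaces played no part in the proofs above. We may therefore deduce,
without circularity, Lozanovskii's factorization theorem for spaces with the
Fatou property and the Lorentz--Luxemburg theorem (see \cite{Zaanen67}).

\begin{corollary}
If $E$ is a Banach function space with the Fatou property, then
$B_E\cdot B_{E'}=B_{L_1}$ and $E''=E$ isometrically.
\end{corollary}
\begin{proof}
Every Banach function space is $1$-convex and $L_1$ is $1$-concave, both with
constant one. Take $p=1$ and $F=L_1$ in Theorems \ref{ball} and \ref{main}.
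\end{proof}

Lemma \ref{cancel} also contains the cancellation law
\cite[Theorem 2.5]{Schep2010}. The products need not be normed; compare
\cite[Section 3]{Kolwicz14}.

\begin{corollary}
Let $E$, $F$ and $G$ be Banach function spaces, where $G$ has the Fatou
property, and let $C>0$. If $E\cdot F\subset E\cdot G$ and
$\rho_{E\cdot G}\le C\rho_{E\cdot F}$ on $E\cdot F$, then $F\subset G$ and
$\|u\|_G\le C\|u\|_F$ for all $u\in F$.
\end{corollary}
\begin{proof}
Let $\|u\|_F<1/C$. For $e\in B_E$ we have $\rho_{E\cdot G}(eu)<1$, so
$u\cdot B_E\subset B_G\cdot B_E$. Lemma \ref{cancel}, applied to the pair $G$,
$E$, gives $\|u\|_G\le1$. The result follows by homogeneity.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bukhvalov77} A.~V. Bukhvalov and G.~Ya. Lozanovskii, \emph{On sets
closed in measure in spaces of measurable functions}, Trudy Moskov. Mat.
Obshch. \textbf{34} (1977), 129--150.

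\bibitem{Diestel95} J.~Diestel, H.~Jarchow and A.~Tonge, \emph{Absolutely
summing operators}, Cambridge University Press, Cambridge, 1995.

\bibitem{Fan53} K.~Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A.
\textbf{39} (1953), 42--47.

\bibitem{Gillespie81} T.~A. Gillespie, \emph{Factorization in Banach function
spaces}, Indag. Math. \textbf{43} (1981), 287--300.

\bibitem{Kolwicz14} P.~Kolwicz, K.~Le\'snik and L.~Maligranda, \emph{Pointwise
products of some Banach function spaces and factorization}, J. Funct. Anal.
\textbf{266} (2014), 616--659.

\bibitem{Lorist24} E.~Lorist and Z.~Nieraeth, \emph{Banach function spaces done
right}, Indag. Math. (N.S.) \textbf{35} (2024), 247--268.

\bibitem{Lozanovskii69} G.~Ya. Lozanovskii, \emph{On some Banach lattices},
Siberian Math. J. \textbf{10} (1969), 419--431.

\bibitem{Maligranda89} L.~Maligranda and L.~E. Persson, \emph{Generalized
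duality of some Banach function spaces}, Indag. Math. \textbf{51} (1989),
323--338.

\bibitem{Maurey74} B.~Maurey, \emph{Th\'eor\`emes de factorisation pour les
op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$}, Ast\'erisque
\textbf{11} (1974).

\bibitem{Nilsson85} P.~Nilsson, \emph{Interpolation of Banach lattices}, Studia
Math. \textbf{82} (1985), 135--154.

\bibitem{Radstrom52} H.~R{\aa}dstr\"om, \emph{An embedding theorem for spaces
of convex sets}, Proc. Amer. Math. Soc. \textbf{3} (1952), 165--169.

\bibitem{Reisner81} S.~Reisner, \emph{A factorization theorem in Banach
lattices and its application to Lorentz spaces}, Ann. Inst. Fourier (Grenoble)
\textbf{31} (1981), no.~1, 239--255.

\bibitem{Rutsky12} D.~V. Rutsky, \emph{Linear selections of superlinear
set-valued maps with some applications to analysis}, arXiv:1206.3337.

\bibitem{Schep2009} A.~R. Schep, \emph{Products of Ces\`aro convergent
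sequences with applications to convex solid sets and integral operators}, Proc.
Amer. Math. Soc. \textbf{137} (2009), 579--584.

\bibitem{Schep2010} A.~R. Schep, \emph{Products and factors of Banach function
spaces}, Positivity \textbf{14} (2010), 301--319; arXiv:0803.4336.

\bibitem{Zaanen67} A.~C. Zaanen, \emph{Integration}, North-Holland, Amsterdam,
1967.
\end{thebibliography}
\end{document}
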